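\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Sentences of Minimal Rank over Random Groups:\\ A Proof by Finite Test Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Massalha's theorem that a sentence of minimal rank holds in the free group $F_k$ if and only if it holds in a random group of density $d<\frac12$, and of the uniform quantifier elimination behind it. The known proofs develop test sequences, limit actions and formal Makanin-Razborov diagrams over sequences of random groups. We show instead that, over the free group, a test sequence can be replaced by finitely many words that do not depend on the parameters. This statement passes to random groups by lifting solutions of equations.
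\end{abstract}

\tableofcontents

\section{Introduction}

Tarski's problem on the elementary equivalence of non-abelian free groups was solved by Sela \cite{DGI,DGII,DGIII,DGIV,DGV,DGVI} and by Kharlampovich and Myasnikov \cite{KM}. J.~Knight conjectured that a single sentence cannot distinguish a free group from a random group either.

Kharlampovich and Sklinos proved this for universal sentences \cite{KS1} and for $AE$-sentences \cite{KS2} at density $d<\frac1{16}$. Massalha showed that at every density $d<\frac12$, the solutions of a fixed system of equations over a random group lift to the free group \cite{M1}. From this and Sela's work he derived the following two theorems \cite{M2}. The notion of minimal rank is recalled in Sections \ref{sec:PS} and \ref{sec:final}.

\begin{thm*}[Main Theorem]
Let $d<\frac12$. A first order sentence of minimal rank holds in $F_k$ if and only if it holds with overwhelming probability in a random group of density $d$.
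\end{thm*}

\begin{thm*}
Let $d<\frac12$, and let $V(w,p)$ be a Boolean combination of $AE$-formulas that has minimal rank. Some Boolean combination $R(p)$ of $AE$-formulas is equivalent to $\exists w\,V(w,p)$ both in $F_k$ and, with overwhelming probability, in a random group of density $d$.
\end{thm*}

The difficulty is that Sela's procedure depends on test sequences, and a lift of a test sequence need not be a test sequence. For this reason \cite{M2} introduces test sequences over ascending sequences of random groups and analyzes their limit actions on real trees. It then builds auxiliary formal diagrams from them, and compares these with the diagrams over $F_k$. Kharlampovich, Miasnikov and Sklinos \cite{KMS} treat sentences of arbitrary rank, and they quote these constructions from \cite{M2}.

We need none of these constructions. Our main observation, Theorem \ref{thm:test}, is that a definable property which holds along test sequences already holds at one of finitely many points, given by fixed words in the base of the tower. Words commute with lifting. We also replace the iterated approximation of an $EAE$-set by a choice of a tower of least complexity, followed by compactness.

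About random groups we use only the lifting theorem of \cite{M1} and the fact that centralizers are cyclic. About $F_k$ we use the constructions of Sela on which \cite{M2} is also based, and two further theorems: the failure of the finite cover property \cite{Sk}, and the purity of centralizers \cite{BS}. These two rest on Sela's work as well. Thus it is the passage from free to random groups that is simplified here.

Transferring Sela's diagrams by lifting goes back to \cite{KS2,M1,M2}, and our Lemmas \ref{lem:transfer} and \ref{lem:diagram} formalize arguments used there. Finitely many fixed words are used for a related purpose, producing small cancellation elements, in \cite{KS3}.

Section \ref{sec:lift} describes the sentences that transfer by lifting, and gives a criterion for eliminating a quantifier. Section \ref{sec:free} states the results on free groups that we quote. Finite test sets are constructed in Section \ref{sec:test}. They are applied to a quantifier of minimal rank in Section \ref{sec:elim}, and to proof systems in Section \ref{sec:PS}. Section \ref{sec:final} deduces the two theorems.

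\section{Lifting over Random Groups}\label{sec:lift}

Fix $k\ge2$, the free group $F=F_k$ with basis $a$, and a density $0\le d<\frac12$. We write $\Gamma$ for the random quotient of $F$ at density $d$, and w.o.p.\ for ``with overwhelming probability''. Formulas and words may contain the constants $a$.

\begin{thm}\label{thm:lift}
\begin{enumerate}
\item \cite[Theorem 10.1]{M1} Given a finite system of equations with constants, w.o.p.\ each of its solutions in $\Gamma$ is the image of a solution in $F$.
\item \cite{O} W.o.p.\ $\Gamma$ is torsion-free hyperbolic. In particular, centralizers of non-trivial elements are infinite cyclic.
\end{enumerate}
\end{thm}

A formula is \emph{Diophantine} if it is positive existential; we allow ``true'' and ``false''. It is \emph{constructible} if it is a Boolean combination of Diophantine formulas. For constructible $\kappa$, we call $\exists x\,\kappa$ a \emph{basic} formula and $\forall x\,\kappa$ a \emph{covering} formula. Up to logical equivalence, both classes are closed under $\wedge$ and $\vee$, and basic formulas are $EA$-formulas.

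\begin{lem}\label{lem:transfer}
A basic sentence has w.o.p.\ the same truth value in $\Gamma$ as in $F$. Hence so does a covering sentence.
\end{lem}

\begin{proof}
It suffices to treat $\exists x\,(\alpha(x)\wedge\neg\beta(x))$ with $\alpha,\beta$ Diophantine. Given a solution in $\Gamma$, lift it together with the witnesses for $\alpha$. The lift fails $\beta$, because Diophantine formulas pass to quotients.

Conversely, fix a solution $x_0$ in $F$. Its image satisfies $\alpha$. It fails $\beta$, by Theorem \ref{thm:lift} applied with $x_0$ as constants.
\end{proof}

Let $\mathcal T$ be the set of sentences that hold in $F$ and hold w.o.p.\ in $\Gamma$. By compactness, $\mathcal T$ is closed under logical consequence. We call its models \emph{admissible groups}. By Lemma \ref{lem:transfer}, \emph{a covering sentence true in $F$ is true in every admissible group}.

\begin{defn}
A subgroup $A$ of an admissible group $G$ is \emph{closed} if every constructible formula with parameters in $A$ that has a solution in $G$ has one in $A$. Formulas are always evaluated in $G$.
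\end{defn}

The next criterion is a standard back-and-forth argument.

\begin{lem}\label{lem:criterion}
Let $\varphi(t,p)$ be a covering formula. Suppose that whenever $A$ is closed in an admissible group $G$, $p\in A$, and $\varphi(t,p)$ has a solution in $G$, it has a solution in $A$. Then $\exists t\,\varphi$ is equivalent modulo $\mathcal T$ to a Boolean combination of basic formulas.
\end{lem}

\begin{proof}
Let $G,G'$ be $\aleph_1$-saturated admissible groups. For finite tuples $v\in G$ and $v'\in G'$, write $v\equiv v'$ if they satisfy the same basic formulas. By compactness it suffices to show that $p\equiv p'$ and $G\models\exists t\,\varphi(t,p)$ imply $G'\models\exists t\,\varphi(t,p')$.

Suppose that $v\equiv v'$, and that a constructible formula $\kappa(x,v)$ has a solution. By saturation and Zorn's lemma, choose a solution $x$ for which the set $\Phi$ of basic formulas true of $(v,x)$ is maximal. Basic formulas are closed under $\wedge$ and $\exists$, so some $(v',x')$ satisfies $\Phi$. For the same reason, some $(v,x'')$ satisfies all the basic formulas true of $(v',x')$. These include $\kappa$, so maximality gives $(v,x)\equiv(v',x')$.

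Start from $p\equiv p'$ and repeat this step countably many times, eventually treating every $\kappa$ over every tuple obtained. The result is a closed subgroup $A\ni p$ and a map $A\to G'$ that preserves basic formulas and their negations. It takes a solution of $\varphi(t,p)$ in $A$ to a solution of $\varphi(t,p')$.
\end{proof}

\section{Graded Diagrams over Free Groups}\label{sec:free}

The theorems of this section are quoted from Sela and concern $F$ alone. We phrase them so as to display their logical form.

A \emph{point} of a limit group $L$ in a group $G$ is a homomorphism $L\to G$ that respects the constants. Limit groups are finitely presented, so points are the solutions of a finite system. A \emph{graded} limit group has a distinguished tuple of parameters.

\subsection{Rigid and Solid Limit Groups}

The \emph{exceptional} points of a rigid or solid limit group are its rigid or strictly solid points. As in \cite{M2}, the term includes non-degeneracy of the resolution that ends in this group, and the refinement of \cite[Definition 2.12]{DGIII}.

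\begin{thm}[{\cite[Sections 1--2]{DGIII}}]\label{thm:bound}
Let $B$ be a rigid or solid limit group. Its non-exceptional points in $F$ are defined by a Diophantine formula. The exceptional points are partitioned into families, and the relation $b\sim b'$, that $b'$ lies in the family of the exceptional point $b$, is given by a Diophantine formula. The number of families over a value of the parameters is bounded independently of that value.
\end{thm}

We use the same formulas in admissible groups. That $\sim$ partitions the exceptional points, and the bound, are covering sentences, so they remain true there.

\begin{defn}\label{def:diagram}
Let $P(z)$ be constructible, and let $v$ be a subtuple of $z$. A \emph{diagram for $P$ over $v$} consists of rigid or solid groups $B_1,\dots,B_s$ with parameters $v$, and Diophantine formulas $\delta_j(z,b)$, where $b$ is a point of $B_j$ over $v$. For every $z$ that satisfies $P$ in $F$ we require:
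\begin{enumerate}
\item[(a)] $\delta_j(z,b)$ holds for some $j$ and $b$.
\item[(b)] If $\delta_j(z,b)$ holds and $b$ is not exceptional, then $\delta_i(z,b')$ holds for some $i>j$ and some $b'$.
\item[(c)] If $\delta_j(z,b)$ holds, $b$ is exceptional and $b\sim b'$, then $\delta_j(z,b')$ holds.
\end{enumerate}
\end{defn}

In Sela's diagrams, $\delta_j$ says that $z$ factors through the $j$-th completed resolution. Property (b) records that the construction is continued through the flexible quotients and the singular locus. Property (c) records that a completion includes the decomposition of its solid base.

\begin{lem}\label{lem:diagram}
Given a diagram for $P$, let $z$ satisfy $P$ in an admissible group $G$. Then $\delta_j(z,b)$ holds for some $j$ and all $b$ in some exceptional family. If $v$ lies in a closed subgroup $A$, this family has a member in $A$.
\end{lem}

\begin{proof}
Properties (a)--(c) are covering sentences, so they hold in $G$. Take $j$ as large as possible. Let $n$ be the number of families of $B_j$ over $v$ in $G$. Being a list of $n$ inequivalent exceptional points over $v$ is a constructible condition, so $A$ contains such a list.
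\end{proof}

\subsection{Towers, Closures and Residues}

A \emph{tower} $T$ is the completion of a graded resolution \cite{DGII}. It is built from a rigid or solid \emph{base} $B$ by adding free, surface and abelian floors. An abelian floor adds generators that commute with an element $c$, its \emph{peg}. The base of a point of $T$ is its restriction to $B$, and the points with base $b$ form the \emph{fibre} over $b$.

A \emph{closure} $E$ of $T$ is obtained by replacing $B$ by a limit group into which it maps, and enlarging the abelian floors by finite index. No roots are added to pegs outside the base. The tower $T$ is a closure of itself, and a closure of $E$ is a closure of $T$. A Diophantine formula \emph{holds identically} on $E$ if it has witnesses in the group $E$. It then holds at every point of $E$ in every group.

Fix $m\ge2$ and an admissible group. Call an element \emph{indivisible} if it is not a $q$-th power for any prime $q\mid m$. Every non-trivial element commutes with an indivisible one. An indivisible element generates its centralizer modulo $m$-th powers, and this quotient has order $m$. These statements belong to $\mathcal T$, because centralizers in $F$ and $\Gamma$ are cyclic.

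A \emph{gauge} $r$ for an exceptional base $b$ assigns to each peg $c$ in the base an indivisible element commuting with $b(c)$. A closed subgroup that contains $b$ contains a gauge. A point $\tau$ over $b$ is \emph{primitive} if $\tau(c)$ is indivisible for all the other pegs $c$. In that case each generator of an abelian floor has an exponent modulo $m$, relative to the gauge or to $\tau(c)$. The vector of these exponents is the \emph{residue} of $\tau$.

\begin{lem}\label{lem:residue}
Let $E$ be a closure of $T$, and let $m$ be sufficiently divisible. In an admissible group, let $\tau,\tau'$ be primitive points with the same base, and the same residue for some gauge. If $\tau$ extends to a point of $E$ with base $h$, then $\tau'$ extends to a unique point of $E$ with base $h$.
\end{lem}

\begin{proof}
This is a covering sentence, so we may work in $F$. Once $h$ is fixed, extending a point means extracting roots of finitely many elements of the abelian floors. Let $m$ be a multiple of the degrees of these roots. Since centralizers are cyclic, the existence of the roots depends only on $h$ and the residue. Roots are unique.
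\end{proof}

\subsection{Test Sequences and Formal Solutions}

Call a point of $T$ in $F$ \emph{$n$-generic} if its base is exceptional and it satisfies the conditions imposed on the $n$-th term of a graded test sequence \cite[Definition 1.20 and Section 3]{DGII}. A property that holds along a subsequence of every test sequence holds at all $n$-generic points, for all large $n$.

A \emph{twisting scheme} consists of words $c_i(b,r,z_1,\dots,z_{i-1})$, for $1\le i\le s$, and a tuple of words $\tau(b,r,z_1,\dots,z_s)$. Given $\ell\in\mathbb Z^s$, put successively $z_i=c_i^{\ell_i}$, and denote the resulting value of $\tau$ by $\tau_\ell(b,r)$.

\begin{thm}[{Construction of test sequences, \cite[Sections 1 and 3]{DGII}}]\label{thm:scheme}
Fix $T$, $n$, $m$ and a residue $\nu$. There are finitely many twisting schemes with the following properties, for every exceptional $b$ and gauge $r$ in $F$. Each $\tau_\ell(b,r)$ is a point over $b$, which has residue $\nu$ if it is primitive. For one of the schemes, there are arbitrarily large cubes in $\mathbb Z^s$ on which $\tau_\ell(b,r)$ is $n$-generic.
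\end{thm}

To read this off from Sela's construction, recall that the $n$-th term is built floor by floor. Free generators are sent to products of powers of $a_1,a_2$. Abelian generators are sent to powers of the gauge or the peg, in the prescribed class modulo $m$. On a surface, the retraction is precomposed with finitely many powers of Dehn twists. The exponents are chosen large, subject to inequalities between lengths, and they can be chosen with any prescribed amount of room. The only other dependence on $b$ is a preliminary automorphism that keeps finitely many elements non-trivial. By Guba's theorem, finitely many such automorphisms serve all $b$.

\begin{thm}[{\cite[Theorem 3.7]{DGII}, \cite[Section 1]{DGV}}]\label{thm:formal}
Let $S(u)$ be a rigid or solid group whose parameters are given elements of $T$, and let $\Delta(u,\tau)$ be Diophantine. There are finitely many closures $E_j$ of $T$, with points $u_j$ of $S$ in $E_j$, such that $\Delta(u_j,\tau)$ holds identically on $E_j$, and the following holds for all large $n$.

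If $\tau$ is $n$-generic, $u$ is exceptional and $\Delta(u,\tau)$ holds, then $\tau$ extends to a point $e$ of some $E_j$ with $u\sim u_j(e)$.
\end{thm}

When $u$ is empty, the $E_j$ are the graded formal closures of $\Delta$. In general they are the closures that collect extra rigid and solid solutions.

\subsection{Quotient Resolutions}

A $p$-graded limit group $W$ has \emph{minimal rank} if it has no epimorphism onto $F*F'$, with $F'$ a non-trivial free group, that fixes $a$ and maps $p$ into $F$. For a tower $T$ equipped with a homomorphism $W\to T$, we write $t(\tau)$ for the point of $W$ induced by a point $\tau$ of $T$ or of a closure of $T$.

\begin{thm}[{\cite[Sections 10--11]{DGI}, \cite[Section 1]{DGIV}, \cite[Section 1]{DGV}}]\label{thm:quotient}
Let $W$ have minimal rank. There is a class of towers $T$, equipped with homomorphisms $W\to T$ and with complexities in a well-ordered set, such that:
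\begin{enumerate}
\item The points $t$ of $W$ have a diagram over $p$, in which $\delta_j(t,b)$ says that $t$ is induced by a point over $b$ of a tower $T_j$ of the class.
\item Let $E$ be a closure of a tower $T$ of the class, and let $D(e)$ be Diophantine. There are finitely many closures $E_i$ of $E$ on which $D$ holds identically, with the following property. Consider the points $e$ of $E$ that are exceptional on the base of $T$, satisfy $D$, and extend to no $E_i$. They have a diagram over the base of $E$, in which $\delta_j(e,b)$ says that $t(e)$ is induced by a point over $b$ of a tower $T_j$ of the class. Each $T_j$ has smaller complexity than $T$.
\end{enumerate}
\end{thm}

Part 1 is the graded Makanin-Razborov diagram. Part 2 is the statement that a quotient resolution is either a closure or of smaller complexity, applied with the base of $E$ as the parameter group.

\section{Finite Test Sets over Random Groups}\label{sec:test}

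We use two more theorems on $F$.
\begin{enumerate}
\item[(i)] The theory of $F$ does not have the finite cover property \cite{Sk}. Thus the finite members of a definable family of sets have bounded size. Likewise, in a definable family of equivalence relations, those with finitely many classes have boundedly many.
\item[(ii)] The centralizer of a non-trivial element is a pure group \cite[Corollary 6.27]{BS}. Thus each of its definable subsets differs by a finite set from a union of cosets of a finite index subgroup.
\end{enumerate}

\begin{lem}\label{lem:powers}
For every formula $\xi(z,v)$ there is $N$ with the following property, for all $c,v\in F$. If $\xi(c^\ell,v)$ holds for $0\le\ell\le N$, then it fails for at most $N$ integers $\ell$.
\end{lem}

\begin{proof}
We may assume $c\ne1$. Let $Z$ be its centralizer, and let $Y\subset Z$ be defined by $\xi(z,v)$. By (ii), the subgroup $\{z\in Z: zY\mathbin{\triangle}Y\text{ is finite}\}$ has finite index. By (i), it is definable uniformly in $c,v$, and its index divides a number $q$ that depends only on $\xi$.

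So in each coset of $Z^q$, either $Y$ or its complement is finite. By (i) again, this finite set has at most $K$ elements, where $K$ depends only on $\xi$. Put $N=q(K+1)$. By hypothesis, each coset of $Z^q$ that meets $\langle c\rangle$ contains more than $K$ elements of $Y$. Hence it contains at most $K$ elements outside $Y$.
\end{proof}

\begin{thm}\label{thm:test}
Let $T$ be a tower. Let $\chi(\tau)$ be a covering formula that holds in $F$ at all $n$-generic points, for all large $n$. Given $m$ and a residue $\nu$, there are finitely many tuples of words $\tau^1(b,r),\dots,\tau^M(b,r)$ with the following property.

In every admissible group, for every exceptional base $b$ and gauge $r$, some $\tau^i(b,r)$ is a primitive point over $b$ that has residue $\nu$ and satisfies $\chi$.
\end{thm}

\begin{proof}
Once the words are fixed, the assertion is a covering sentence. So it suffices to prove it in $F$.

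A peg outside the base has no proper root in any closure. By Theorem \ref{thm:formal} with $u$ empty, $n$-generic points are therefore primitive for large $n$. Hence we may include primitivity in $\chi$. Fix a large $n$, and consider one of the schemes of Theorem \ref{thm:scheme}.

We define formulas $\xi_i(b,r,z_1,\dots,z_i)$ by descending induction. Put $\xi_s=\neg\chi(\tau(b,r,z_1,\dots,z_s))$. Given $\xi_i$, let $N_i$ be the number that Lemma \ref{lem:powers} assigns to it as a formula in $z_i$, and put
\[
\xi_{i-1}=\bigwedge_{\ell_i=0}^{N_i}\xi_i\bigl(b,r,z_1,\dots,z_{i-1},c_i^{\ell_i}\bigr).
\]
Our list consists of the words $\tau_\ell(b,r)$ with $0\le\ell_i\le N_i$, for all the schemes.

Suppose that $\chi$ fails on the whole list for some $b,r$. Choose a scheme and a cube $I_1\times\dots\times I_s$, with $|I_i|>N_i$, on which $\tau_\ell(b,r)$ is $n$-generic. For this scheme $\xi_0(b,r)$ holds. By Lemma \ref{lem:powers}, $\xi_1$ holds at $z_1=c_1^{\ell_1}$ for some $\ell_1\in I_1$. By the same lemma, $\xi_2$ then holds at $z_2=c_2^{\ell_2}$ for some $\ell_2\in I_2$, and so on. After $s$ steps we have an $n$-generic point at which $\chi$ fails, a contradiction.
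\end{proof}

\section{Eliminating a Quantifier under Minimal Rank Assumption}\label{sec:elim}

An \emph{invariant condition} on a tuple $t$ is a formula
\[
\forall u\,\bigl(\Delta(u,t)\rightarrow D(u,t)\bigr),
\]
where $u$ ranges over the points of a rigid or solid group whose parameters are words in $t$, and $\Delta,D$ are Diophantine. We require that $D$ be true at non-exceptional points and constant on families, in $F$ and hence in all admissible groups. The tuple $u$ may be empty, so every constructible formula is a conjunction of invariant conditions.

\begin{thm}\label{thm:elim}
Let $W$ be a $p$-graded limit group of minimal rank, and let $\varphi(t)$ be a finite conjunction of invariant conditions. The formula ``some point $t$ of $W$ over $p$ satisfies $\varphi$'' is equivalent modulo $\mathcal T$ to a Boolean combination of basic formulas.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. Let $A$ be closed in an admissible group $G$, let $p\in A$, and let $t$ be a point of $W$ over $p$ that satisfies $\varphi$. By Theorem \ref{thm:quotient}(1) and Lemma \ref{lem:diagram}, we have $t=t(\tau)$, where $\tau$ is a point of a tower $T$ of the class, with exceptional base $b\in A$. Choose such $T$ and $\tau$ with $T$ of least complexity. Then:
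\begin{enumerate}
\item[$(*)$] Suppose that $\tau$ extends to a point $e$ of a closure $E$, with base in $A$, and that $e$ satisfies a Diophantine formula $D$. Then $e$ extends to one of the closures that Theorem \ref{thm:quotient}(2) assigns to $E$ and $D$.
\end{enumerate}
Otherwise Lemma \ref{lem:diagram} would place $t$ in a tower of smaller complexity, with exceptional base in $A$. Taking $E=T$ in $(*)$, we see that $\tau$ is primitive for every $m$, since a peg outside the base has no proper root in a closure.

For each condition $\forall u\,(\Delta\to D)$ of $\varphi$, let $E_j,u_j$ be given by Theorem \ref{thm:formal}. Let $E_{ji}$ be the closures that Theorem \ref{thm:quotient}(2) assigns to $E_j$ and the formula $D(u_j(e),t(e))$. Choose $m$ so that Lemma \ref{lem:residue} applies to all these closures, and choose a gauge $r\in A$.

The conclusion of Theorem \ref{thm:formal} is a covering formula in $\tau$. By Theorem \ref{thm:test}, there is a primitive point $\tau'$ over $b$, with the residue of $\tau$, at which this conclusion holds in $G$ for all the conditions of $\varphi$. The point $\tau'$ consists of words in $b,r$, so it lies in $A$. We claim that $t'=t(\tau')$ satisfies $\varphi$.

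If not, then $\Delta(u,t')\wedge\neg D(u,t')$ holds for one of the conditions and some $u$, which must be exceptional. So $\tau'$ extends to a point $e'$ of some $E_j$ with $u\sim u_j(e')$. These requirements on $(u,e')$ are constructible over $A$. Hence we may take $u$ and $e'$ in $A$.

By Lemma \ref{lem:residue}, $\tau$ extends to a point $e$ of $E_j$ with the same base as $e'$. The formula $\Delta(u_j(e),t)$ holds identically, and $t$ satisfies $\varphi$, so $D(u_j(e),t)$ holds. By $(*)$, $e$ extends to a point of some $E_{ji}$.

By Lemma \ref{lem:residue} again, $\tau'$ extends to a point of $E_{ji}$ with the same base. By uniqueness, this point restricts to $e'$. Hence $D(u_j(e'),t')$ holds, and therefore so does $D(u,t')$. This is a contradiction.
\end{proof}

\section{Proof Systems over Random Groups}\label{sec:PS}

Consider an $AE$-formula
\[
V(w,p):\qquad\forall y\,\exists x\ \bigvee_i\bigl(\Sigma_i(x,y,w,p)=1\wedge\Psi_i(x,y,w,p)\ne1\bigr).
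\]

\subsection{The Construction over Free Groups}

Minimal rank is defined in terms of Sela's tree of stratified sets \cite[Section 1]{DGV}, which we now recall (compare \cite[Section 9]{M2}). It is a finite tree whose vertices are alternately towers and closures, all with rigid or solid bases over $(w,p)$. The root is the tower $\langle w,p,a\rangle*F(y)$. The base of each vertex maps into the bases of its children. A base point of a child \emph{lies over} an exceptional base point of its parent if it restricts to a member of the same family.

The children of a tower are the terminal closures of the graded formal diagrams of the systems $\Sigma_i$. Each such closure $C$ contains formal solutions of its system $\Sigma_i$. A point of $C$ is \emph{bad} if all these solutions violate $\Psi_i\ne1$ at that point. By Guba's theorem, a fixed finite set of them suffices to test this. An exceptional base point of $C$ is \emph{useless} if its whole fibre is bad. This is a Diophantine condition, and it accounts for the quotient resolutions of maximal complexity. The children of $C$ are the remaining completed resolutions of its bad points.

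Over $F$, the construction has the following properties.
\begin{enumerate}
\item[(P1)] Let $T$ be a tower of the tree. For a child $C$ and a point $e$ of $C$, let $\delta_C(x,e)$ be the Diophantine condition that $(x,e)$ factors through the completed formal resolution ending in $C$. Let $\tau$ be $n$-generic, with $n$ large, and let $x$ solve $\Sigma_i$ at $\tau$. Then $\delta_C(x,e)$ holds for some $C$ in the diagram of $\Sigma_i$ and some $e$ extending $\tau$. For any such pair, if the base of $e$ is not exceptional, there is another such pair with $C$ later in the diagram. If the base of $e$ is useless, then $x$ violates $\Psi_i\ne1$.
\item[(P2)] The bad points $e$ of a closure, whose base $h$ is exceptional and not useless, have a diagram over $(w,p)$. Its formulas say, for a child $T$, that $b$ lies over $h$ and that $y(e)$ factors through $T$ over $b$.
\item[(P3)] Let $b$ be an exceptional base of a tower $T$, and let $h_1,\dots,h_q$ be exceptional bases of children that lie over $b$. They \emph{cover} $b$ if their fibres realize every residue, for a fixed suitable $m$. This is a Diophantine condition on $b$, the $h_i$ and any gauge. If it holds, every $y$ that factors through $T$ over $b$ is induced by a point in the fibre over some $h_i$.
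\end{enumerate}
Lying over, covering, being useless and having a bad point in the fibre depend only on the families of the base points involved.

A \emph{statement} over $(w,p)$ is a finite labeled tree, obtained as follows.
\begin{enumerate}
\item Choose a child of the root, with an exceptional base that is not useless.
\item For each chosen closure $(C,h)$, list some inequivalent exceptional bases of its children that lie over $h$. If the list is empty, the fibre over $h$ must contain no bad point.
\item For each listed tower $(T,b)$, choose inequivalent exceptional bases of its children that cover $b$ and are not useless. Return to step 2.
\end{enumerate}
A statement is \emph{valid} if each list in step 2 represents all the families that lie over $h$. It has \emph{depth one} if it contains only one closure. By Theorem \ref{thm:bound}, statements have finitely many shapes, called \emph{proof systems}.

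Only the families of the labels matter, so the inner labels may be taken to be restrictions of labels of leaves. A statement is then recorded by a tuple $t$ that consists of $w$, $p$, the labels of the leaves, gauges, and witnesses for the Diophantine conditions. Being a statement of a given shape is a constructible condition $\sigma(t)$. For each proof system of depth at least two, the construction ends by collecting the solutions of $\sigma$ in $F$ in finitely many $p$-graded limit groups, denoted $PS$ in \cite{M2}.

Following \cite[Definition 10.4]{M2}, we say that $V$ has \emph{minimal rank} if the graded limit groups met in this construction, which collect the bad points and the statements, have minimal rank.

\subsection{Proof Systems in Admissible Groups}

We interpret the notions above in an admissible group by the same formulas. Properties (P2) and (P3), and the dependence on families alone, are covering sentences, so they remain true.

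\begin{lem}\label{lem:valid}
Let $V$ have minimal rank. In an admissible group, $V(w,p)$ holds if and only if there is a valid statement over $(w,p)$.
\end{lem}

\begin{proof}
Suppose that there is a valid statement, and let $y$ be given. Together with the first label, $y$ defines a point $e$ of the first closure. If $e$ is not bad, a formal solution provides $x$. If it is bad, then (P2), Lemma \ref{lem:diagram} and validity show that $y$ factors through a listed tower $(T,b)$. By (P3), $y$ is induced by a point of one of the closures chosen for $(T,b)$, and we repeat the argument. The tree is finite, so we reach a point that is not bad.

Conversely, assume $V(w,p)$. We build a statement starting from the root. Let $(T,b)$ be the root or a listed tower. The conclusion of (P1) is a covering formula in $\tau$. By Theorem \ref{thm:test}, for each residue there is a primitive point $\tau$ over $b$, with that residue, at which this conclusion holds.

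By $V(w,p)$, some $x$ satisfies $\Sigma_i=1\wedge\Psi_i\ne1$ at $y(\tau)$, for some $i$. Take the last $C$ in the diagram of $\Sigma_i$ such that $\delta_C(x,e)$ holds for some $e$ extending $\tau$. By (P1), the base of $e$ is exceptional and not useless. The bases obtained from all the residues cover $b$, and we keep one from each family. The root has only one residue, so there we obtain a single closure.

For each pair $(C,h)$ so obtained, list all the exceptional families of its children that lie over $h$, and continue. If there are none, then (P2) and Lemma \ref{lem:diagram} show that the fibre over $h$ has no bad point. The result is a valid statement.
\end{proof}

\begin{thm}\label{thm:EAE}
If $V(w,p)$ is an $AE$-formula of minimal rank, then $\exists w\,V$ is equivalent modulo $\mathcal T$ to a Boolean combination of basic formulas.
\end{thm}

\begin{proof}
The existence of a statement of depth one is a basic formula in $p$. It implies $\exists w\,V$, since the chosen fibre has no bad point. By Lemma \ref{lem:valid}, it remains to express the existence of a valid statement for each proof system of greater depth.

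That every solution of $\sigma$ is a point of one of the groups $PS$ is a covering sentence. So it holds in all admissible groups. Validity is a conjunction of conditions of the form: every $u$ that lies over $h$ is non-exceptional or equivalent to a listed point. These are invariant conditions, and so are the clauses of $\sigma$. Apply Theorem \ref{thm:elim} to each of the groups $PS$.
\end{proof}

\section{Sentences of Minimal Rank over Random Groups}\label{sec:final}

Let $V(w,p)$ be a Boolean combination of $AE$-formulas. Put it in disjunctive normal form and move its leading existential quantifiers outward. Then $\exists w\,V$ becomes logically equivalent to
\[
H(p)\vee\exists w_1V_1(w_1,p)\vee\dots\vee\exists w_sV_s(w_s,p),
\]
where $H$ is an $EA$-formula and the $V_i$ are $AE$-formulas. By definition, $V$ has minimal rank if all the $V_i$ do.

\begin{thm}\label{thm:QE}
If $V(w,p)$ has minimal rank, there is a Boolean combination $R(p)$ of $AE$-formulas that is equivalent to $\exists w\,V$ in $F$, and w.o.p.\ in $\Gamma$.
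\end{thm}

\begin{proof}
Apply Theorem \ref{thm:EAE} to each $V_i$. Basic formulas are $EA$-formulas, and the resulting equivalence belongs to $\mathcal T$.
\end{proof}

Sentences of minimal rank are defined by induction \cite[Definition 10.6]{M2}. In a prenex sentence with more than three blocks of quantifiers, the last three blocks form a formula $\exists w\,V$ or its negation. If $V$ has minimal rank, replace $\exists w\,V$ by a formula $R$ as in Theorem \ref{thm:QE}; we allow any such $R$. Since $R$ can be written with either of the prefixes $EAE$ and $AEA$, this reduces the number of blocks.

A sentence has \emph{minimal rank} if such steps lead to a sentence $\exists w\,V$, or its negation, where $V$ has minimal rank and no parameters. Here $w$ may be empty. If a disjunct $H$ is present at this last step, the $AE$-sentence $\neg H$ is understood to have minimal rank as well (see Remark \ref{rem:H}).

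\begin{thm}[Main Theorem]
A sentence $\psi$ of minimal rank holds in $F$ if and only if it holds w.o.p.\ in $\Gamma$.
\end{thm}

\begin{proof}
Each reduction step is an equivalence modulo $\mathcal T$. Apply Theorem \ref{thm:EAE} to the formulas $V_i$ of the last step, and to $\neg H$ if it is present. It follows that $\psi$ is equivalent modulo $\mathcal T$ to a Boolean combination of basic sentences. By Lemma \ref{lem:transfer}, this combination has w.o.p.\ the same truth value in $\Gamma$ as in $F$.
\end{proof}

\begin{rem}\label{rem:H}
The convention on $\neg H$ is the one used in the proof of \cite[Theorem 10.8]{M2}, which constructs proof systems for it, although the definition there does not mention it. The theorem also holds without this convention. The sentence $H$ is then covered by the theorem on $AE$-sentences of \cite{KS2}, which extends to $d<\frac12$ as remarked there and in \cite{KMS}.
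\end{rem}

\end{document}
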